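# The Type-II Secrecy Capacity of Exact-Repair Storage with Linear Helpers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(n,k,d)$ exact-repair storage against a Type-II eavesdropper, who observes all repair data sent to $\ell$ nodes. For every $1\le \ell<k\le d<n$, we determine the whole trade-off among storage, repair bandwidth and secure file size for codes whose helpers apply linear maps. The encoder, the use of keys and all decoders may be nonlinear. The optimum is attained by precoded Moulin codes. The converse rests on a lower bound on the information that one repair leaks about $k$ nodes. For nonlinear helpers, we show that the secure converse follows from the non-secure one whenever any $k$ nodes determine all node contents. In particular, Type-II secure determinant codes are optimal among all codes. The unrestricted problem for $k<d$ remains open.

**Index Terms.** Distributed storage, exact repair, regenerating codes, information-theoretic security.

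## I. Introduction

A regenerating code [1] stores $\alpha$ symbols on each of $n$ nodes. Any $k$ nodes recover the file, and a lost node is rebuilt by downloading $\beta$ symbols from each of any $d$ survivors. Repair creates a security risk, since a new node usually receives more data than it keeps. An eavesdropper who reads stored contents is called Type-I, and one who reads incoming repair data is called Type-II [2], [3].

Elmahdy, Kleckler and Mohajer [4] constructed secure determinant codes for $k=d$ and proved that no other determinant code does better. They asked whether these codes are optimal without that restriction, and what happens for $k<d$. This paper addresses both questions for the Type-II eavesdropper.

### A. Related Works

The secure minimum-bandwidth point was settled in [2], [3], and secure minimum-storage codes were studied in [8], [9]. Complete Type-II regions were found for small systems in [5] and for $(n,k,d,\ell)=(7,6,6,1)$ in [6]. Conditions under which the region has a single corner point appear in [6], [7].

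Without secrecy, the best known codes are the cascade codes [10] and the Moulin codes [11], which have the same parameters. They were recently proved optimal among all codes for $k=d$ [13] and for $k=4$ [15], and among linear codes for all parameters [14].

These converses do not directly bound the secure file size. The eavesdropper's view can be smaller than the repair traffic, and part of that traffic can be key material that no $k$ nodes recover. Our converse has to control both effects.

We use several earlier ideas. Conditioning on eavesdropped repairs is standard [8], [9]. Lemma 3 develops Duursma's ordered repair bound [12] and Tian's induction on it [13]. Lemma 2 is a known discrete Brascamp–Lieb inequality [19], and we include a doubling proof of the kind used in [20]. The filtration in Lemma 4 is an elementary form of the minimal bases of [21]. The precoder is due to [17] and was applied to storage in [8].

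### B. Main Contributions

- We determine the Type-II secrecy capacity for all $(n,k,d,\ell)$ and all $(\alpha,\beta)$ among codes with linear helpers. This class contains all linear codes.
- We prove a tight lower bound on the leakage of a single repair. Its non-secure special case contains the linear converse of [14], which we do not use.
- For arbitrary helpers, we reduce the secure converse to the non-secure one under a recovery condition. The condition is automatic for $k=d$, so this answers the Type-II optimality question of [4].

We do not treat Type-I eavesdroppers, and we do not remove the assumption on the helpers for general $k<d$.

### C. Notation

We write $[a]=\{1,\dots,a\}$, set $0^0=1$, and set $\binom ab=0$ unless $0\le b\le a$. For codes over $\mathbb F_q$, entropies are in base $q$. The operator $\operatorname{avg}$ is the uniform average over the nodes and node sets in an expression. Throughout,
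$$e=d-k,\qquad r=e+1 .$$
When $k$ and $d$ are decreased together, $e$ and $r$ stay fixed.

### D. Paper Outline

Section II states the results. Section III recalls Moulin codes, and Section IV makes them secure. Section V derives the converses from a leakage inequality, which is proved in Section VI. Section VII concludes, and three lemmas are proved in the appendices.

## II. Problem Formulation and Main Results

### A. Problem Formulation

A possibly randomized encoder maps a message $S$, with $H(S)=F_{\mathsf s}$, to node contents $N_1,\dots,N_n$ of at most $\alpha$ symbols each. We require three properties.

1. **Data recovery.** Any $k$ nodes determine $S$.
2. **Exact repair.** For every node $j$ and every set of $d$ other nodes, each helper $i$ in the set sends a function $R_{i\to j}$ of $N_i$, of at most $\beta$ symbols. These $d$ packets determine $N_j$. A packet may depend on the helper set.
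3. **Type-II security.** For every set $L$ of at most $\ell$ nodes, $S$ is independent of the collection of all packets that can be sent to nodes in $L$.

**Definition 1.** A code has *linear helpers* if each $N_i$ lies in an $\mathbb F_q$-vector space of dimension at most $\alpha$, and $R_{i\to j}=\Xi_{ij}N_i$ for a linear map $\Xi_{ij}$ of rank at most $\beta$.

This definition places no condition on the joint distribution of $(S,N_1,\dots,N_n)$ or on the decoders.

### B. Main Results

For $\mu\ge0$ define
$$\alpha_\mu(k)=\sum_{i=0}^{\mu}e^{\mu-i}\binom ki,\qquad \beta_\mu(k)=\alpha_{\mu-1}(k-1),\qquad F_\mu(k)=k\alpha_\mu(k)-\binom k{\mu+1},\tag{1}$$
with $\alpha_{-1}=0$. We call $\mu$ the *mode*. Let
$$C(\alpha,\beta)=\max\Big\{\sum_{\mu=1}^{k-\ell}x_\mu F_\mu(k-\ell)\;:\;x_\mu\ge0,\ \sum_\mu x_\mu\alpha_\mu(k)\le\alpha,\ \sum_\mu x_\mu\beta_\mu(k)\le\beta\Big\}.$$

**Theorem 1.** Let $1\le\ell<k\le d<n$. Every Type-II secure code with linear helpers satisfies
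$$F_{\mathsf s}\le C(\alpha,\beta).$$
For each $\mu\in[k-\ell]$, a linear code achieves
$$(\alpha,\beta,F_{\mathsf s})=\big(\alpha_\mu(k),\ \beta_\mu(k),\ F_\mu(k-\ell)\big).$$
Hence, by space sharing, $C$ is the normalized secrecy capacity of this class.

**Theorem 2.** Let $1\le\ell<k\le d<n$. Suppose that, for $0\le t<\ell$, Moulin codes give the optimal non-secure region among all $(d-t+1,\,k-t,\,d-t)$ exact-repair codes. Then $F_{\mathsf s}\le C(\alpha,\beta)$ for every Type-II secure code, with arbitrary helpers, in which any $k$ nodes determine all node contents.

The non-secure hypothesis is known when $k=d$ [13, Theorem 1], when $k=4$ [15, Theorem 1], when $k=3$ [16], and when $k=2$ by the cut-set bound [1]. For $k=d$, the recovery condition follows from exact repair. This gives the following.

**Corollary 1.** For $k=d$, the Type-II secrecy capacity among all codes is $C$. For $k\le4$, the same holds among all codes in which any $k$ nodes determine all node contents.

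### C. Properties of the Trade-off

**Property 1.** There is a mode $\mu^*\le k-\ell$, which maximizes $F_\mu(k-\ell)/\alpha_\mu(k)$ over $\mu\in[k-\ell]$, such that $C$ is the minimum of the following linear functions:

- the multiple of $\beta$ that is tight at mode $1$;
- for $2\le m\le\mu^*$, the linear function of $(\alpha,\beta)$ that is tight at modes $m-1$ and $m$;
- the multiple of $\alpha$ that is tight at mode $\mu^*$.

### D. Comparison with Other Secure Regenerating Codes

For $k=d$, the points of Theorem 1 are $\big(\binom d\mu,\binom{d-1}{\mu-1},\mu\binom{d-\ell+1}{\mu+1}\big)$. These are the Type-II secure determinant codes of [4]. For $d=6$ and $\ell=1$, modes 1 and 2 give $(6,1,15)$ and $(15,5,40)$, the two corner points of [6]. For every $k\le d$, mode 1 is the secure minimum-bandwidth code of [3].

## III. A Brief Review of Moulin Codes

We use the following facts from [11, Theorem 2, Proposition 4, Sections 5 and 6], where the size parameter is $s=\mu+1$. Let $\mu\in[k]$, and let $\mathbb F_q$ be a sufficiently large field.

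- **(M1)** There is a linear $(n,k,d)$ exact-repair code with storage $\alpha_\mu(k)$, bandwidth $\beta_\mu(k)$ and file size $F_\mu(k)$.
- **(M2)** Each node $i$ is assigned a vector $u_i\in\mathbb F_q^d$, and any $d$ of these vectors form a basis. For a fixed file and a fixed $j$, the packet $R_{i\to j}$ is a linear function of $u_i$. Hence any $d$ packets to $j$ determine all packets to $j$.
- **(M3)** The packets from one helper to $t\le k$ nodes have joint rank at most $\gamma_t=\alpha_\mu(k)-\alpha_\mu(k-t)$.

Pascal's rule and the recursion $\alpha_\mu(k)=e\,\alpha_{\mu-1}(k)+\binom k\mu$ give
$$\alpha_\mu(k)-\beta_\mu(k)=\alpha_\mu(k-1),\qquad F_\mu(k)-(k+e)\beta_\mu(k)=F_\mu(k-1),\tag{2}$$
$$\alpha_\mu(k)-r\beta_\mu(k)=\binom{k-1}{\mu}.\tag{3}$$
Iterating (3) yields, for $\mu\le k-1$,
$$\beta_\mu(k)=\sum_{t=1}^{\mu}r^{t-1}\binom{k-1-t}{\mu-t}.\tag{4}$$

## IV. Type-II Secure Moulin Codes

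### A. Code Construction

Fix $\mu\in[k-\ell]$. Put $F=F_\mu(k)$ and $\kappa=F-F_\mu(k-\ell)$. Let $\theta_1,\dots,\theta_F$ be a basis of $\mathbb F_{q^F}$ over $\mathbb F_q$, and form
$$g(x)=\sum_{i=0}^{F-1}g_ix^{q^i}.$$
The coefficients $g_0,\dots,g_{\kappa-1}$ are independent uniform keys in $\mathbb F_{q^F}$. The other $F_\mu(k-\ell)$ coefficients are the message. Encode $(g(\theta_1),\dots,g(\theta_F))$ with the mode-$\mu$ Moulin code, whose coefficients lie in $\mathbb F_q$.

### B. An Illustrative Example

Take $(k,d,\ell)=(4,12,1)$ and any $n\ge13$.

| Mode | $\alpha$ | $\beta$ | Keys | $F_{\mathsf s}$ |
|---|---|---|---|---|
| 1 | 12 | 1 | 12 | 30 |
| 2 | 102 | 11 | 132 | 272 |
| 3 | 820 | 91 | 1092 | 2187 |

All three modes are corner points. By Theorem 1 and Property 1, the region is
$$F_{\mathsf s}\le30\beta,\qquad 15F_{\mathsf s}\le29\alpha+102\beta,\qquad 262F_{\mathsf s}\le695\alpha+34\beta,\qquad 820F_{\mathsf s}\le2187\alpha .$$

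### C. Proof of Achievability in Theorem 1

Recovery and repair are inherited from the Moulin code. For security, let $L=\{j_1,\dots,j_\ell\}$, and choose a set $H$ of $d+1-\ell$ other nodes. Consider the packets from $H$ to $L$, together with the packets from $j_a$ to $j_b$ for $a>b$.

These packets determine $N_{j_1},N_{j_2},\dots$ in turn, and therefore all packets from $L\cup H$ to $L$. By (M2), they determine the eavesdropper's entire view. By (M3) and (2), their rank is at most
$$(d+1-\ell)\gamma_\ell+\sum_{t=1}^{\ell-1}\gamma_t=\sum_{t=0}^{\ell-1}(d-t)\beta_\mu(k-t)=\kappa .$$

Since $g$ is $\mathbb F_q$-linear, the view is equivalent to $g(y_1),\dots,g(y_{\kappa'})$ for some $\mathbb F_q$-independent points $y_a$, with $\kappa'\le\kappa$. The Moore matrix $(y_a^{q^i})_{a\le\kappa',\,i<\kappa}$ has full row rank. The view is therefore uniform for every value of the message. $\square$

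## V. The Secrecy Capacity

### A. The Leakage of One Repair

A *$(k,d)$-system* consists of random variables $N_1,\dots,N_{d+1}$ and functions $R_{i\to j}$ of $N_i$ such that
$$E_j=(R_{i\to j})_{i\ne j}$$
determines $N_j$. No recovery property is required. For $|K|=k$ and $j\in K$, put
$$F=\operatorname{avg}H(N_K),\qquad \lambda=\operatorname{avg}I(N_K;E_j).$$
If the helpers are linear, let $\bar\alpha$ be the average dimension of a node space.

For $1\le m\le k-1$, define
$$A=k\sum_{t=1}^m\frac{r^{t-1}\binom mt}{\binom k{t+1}},\qquad B=\sum_{t=1}^m\frac{r^{t-1}\,t\binom{m+1}{t+1}}{\binom k{t+1}},\qquad P_{m,k}=\frac B{1+rA},\qquad Q_{m,k}=\frac{kB-A}{1+rA}.$$
For $m=k$, put $P_{k,k}=1/r$ and $Q_{k,k}=(k-1)/r$.

**Lemma 1.** We have $P_{m,k}>0$, $Q_{m,k}\ge0$ and $Q_{1,k}=0$. Moreover,
$$\beta_\mu(k)=P_{m,k}F_\mu(k)-Q_{m,k}\alpha_\mu(k)\qquad\text{for }\mu\in\{m-1,m\}.$$

*Proof.* The signs follow from $t\binom{m+1}{t+1}\ge\binom mt$, which is an equality for $m=1$.

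Put $s=\mu+1$, $\rho=\binom ks$ and $\delta=\binom{k-1}{\mu}=s\rho/k$. For $m=k$, the identity reads $\rho=\delta$ by (1) and (3), and this holds for $\mu\in\{k-1,k\}$.

For $m<k$, it reads $\beta_\mu(k)=A\delta-B\rho$. For $s\in\{m,m+1\}$ we have $s\binom mt-t\binom{m+1}{t+1}=\binom s{t+1}$. Hence
$$A\delta-B\rho=\sum_{t=1}^m r^{t-1}\binom ks\binom s{t+1}\Big/\binom k{t+1},$$
which is the right side of (4). $\square$

**Proposition 1.** Every $(k,d)$-system with linear helpers satisfies
$$\lambda/d\ \ge\ P_{m,k}F-Q_{m,k}\bar\alpha\qquad\text{for all }m\in[k].$$

The proof is given in Section VI.

### B. Proof of the Converse in Theorem 1 and of Property 1

Restrict the code to $d+1$ nodes, each repaired by the other $d$. Write $E_J=(E_j)_{j\in J}$. For $|J|=t$, for a set $K$ of $k-t$ nodes disjoint from $J$, for $j\in K$ and for $i\notin J$, define
$$F_t=\operatorname{avg}H(N_K\mid E_J),\qquad b_t=\frac{\operatorname{avg}I(N_K;E_j\mid E_J)}{d-t},\qquad h_t=\operatorname{avg}\dim\bigcap_{j'\in J}\ker\Xi_{ij'} .$$

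For $|J|=\ell$, the message is independent of $E_J$ and is determined by $(E_J,N_K)$. Therefore $F_{\mathsf s}\le F_\ell$. We also have $h_0\le\alpha$ and $b_0\le\beta$. We claim that, for $0\le t<\ell$ and $m\in[k-t]$,
$$F_{t+1}=F_t-(d-t)b_t,\qquad h_{t+1}\le h_t-b_t,\qquad b_t\ge P_{m,k-t}F_t-Q_{m,k-t}h_t.\tag{5}$$

The first relation is the chain rule, because $E_j$ determines $N_j$.

For the second, $h_t-h_{t+1}$ is the average rank of $\Xi_{ij}$ on $\bigcap_{j'\in J}\ker\Xi_{ij'}$. This is at least
$$\operatorname{avg}H(R_{i\to j}\mid E_J)\ \ge\ \frac{\operatorname{avg}H(E_j\mid E_J)}{d-t}\ \ge\ b_t .$$

For the third, fix a value of $E_J$. The nodes in $J$ become constant, and every other node lies in a coset of the intersection of its kernels. After translating these cosets to the origin, we have a $(k-t,d-t)$-system with linear helpers. Apply Proposition 1 to it and average.

The rest of the proof uses only (5) and the bounds on $F_{\mathsf s}$, $h_0$ and $b_0$.

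**A family of bounds.** For real $s\in[1,k-\ell+1]$, let $(P_t,Q_t)$ be the piecewise linear interpolation of the pairs $(P_{m,k-t},Q_{m,k-t})$ at $m=s$. Then $b_t\ge P_tF_t-Q_th_t$. Put $p_\ell=1$ and $q_\ell=0$. For $t=\ell-1,\dots,0$, put
$$w_t=(d-t)p_{t+1}+q_{t+1},\qquad p_t=p_{t+1}-w_tP_t,\qquad q_t=q_{t+1}+w_tQ_t .$$

Call $s$ *admissible* if all $p_t\ge0$. In that case all $q_t$ and $w_t$ are nonnegative, and $p_0\le p_1\le\dots\le p_\ell$. By (5),
$$p_{t+1}F_{t+1}+q_{t+1}h_{t+1}\ \le\ p_{t+1}F_t+q_{t+1}h_t-w_tb_t\ \le\ p_tF_t+q_th_t .$$
We also have $F_0\le(b_0+Q_0h_0)/P_0$. So every admissible $s$ gives
$$F_{\mathsf s}\le a(s)\alpha+b(s)\beta,\qquad a(s)=q_0+\frac{p_0Q_0}{P_0}\ge0,\qquad b(s)=\frac{p_0}{P_0}\ge0.\tag{6}$$

Now substitute $(F_t,h_t,b_t)=(F_\mu(k-t),\alpha_\mu(k-t),\beta_\mu(k-t))$, where $\mu\le s\le\mu+1$. By (2) and Lemma 1, every step above is an equality, whether or not $s$ is admissible. Thus, for such $\mu$ and all $t$,
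$$F_\mu(k-\ell)=p_tF_\mu(k-t)+q_t\alpha_\mu(k-t)=a(s)\alpha_\mu(k)+b(s)\beta_\mu(k).\tag{7}$$

**The admissible range.** At $s=1$, all $Q_t$ and $q_t$ vanish. So $a(1)=0$, and (7) with $\mu=1$ shows that all $p_t>0$.

The endpoint $s=k-\ell+1$ is not admissible. To see this, let $\mu=k-\ell$. Then
$$F_{\mu+1}(k-\ell)=eF_\mu(k-\ell),\qquad \alpha_{\mu+1}(k)>e\,\alpha_\mu(k),\qquad \beta_{\mu+1}(k)>e\,\beta_\mu(k).$$
If $a,b\ge0$, then (7) for $\mu$ and $\mu+1$ forces $a=b=0$. This contradicts $F_\mu(k-\ell)>0$.

Let $[1,s^*]$ be the maximal interval of admissible values that starts at $1$. Then $s^*<k-\ell+1$. By continuity some $p_t$ vanishes at $s^*$. Hence $p_0=0$ there, and $b(s^*)=0$. Put $\mu^*=\lfloor s^*\rfloor\le k-\ell$.

**Tightness.** There are three cases.

- If $\beta/\alpha\le\beta_1(k)/\alpha_1(k)$, a multiple of mode 1 meets (6) at $s=1$.
- If $\beta/\alpha\ge\beta_{\mu^*}(k)/\alpha_{\mu^*}(k)$, a multiple of mode $\mu^*$ meets (6) at $s=s^*$.
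- Otherwise, $(\alpha,\beta)$ is a nonnegative combination of modes $m-1$ and $m$ for some $2\le m\le\mu^*$. By (7), this combination meets (6) at $s=m$.

In each case $F_{\mathsf s}\le C(\alpha,\beta)$. The codes of Section IV satisfy all the bounds (6), so Property 1 follows as well. $\square$

### C. Proof of Theorem 2

Keep $F_t$ and $b_t$ as above, and redefine $h_t=\operatorname{avg}H(N_i\mid E_J)$. The first relation in (5) is unchanged. The second holds because
$$I(N_i;E_j\mid E_J)\ge H(R_{i\to j}\mid E_J).$$

For the third, fix $J$ and a value of $E_J$. In the resulting $(k-t,d-t)$-system, any $k-t$ nodes determine all nodes. So $H(N_K)$ is the joint entropy of all nodes, and $I(N_K;E_j)=H(E_j)$.

Take $\nu$ independent copies of this system. For each $j$, compress the packets to $j$ by Slepian–Wolf coding at total rate $H(E_j)+o(1)$. Keep only the typical sequences on which all the decoders succeed. They form an exact-repair code whose file size, node sizes and total downloads are, after division by $\nu$, equal to $H(N_K)$, $H(N_i)$ and $H(E_j)$ up to $o(1)$. The product of this code over all permutations of the nodes has equal node sizes and equal packet sizes.

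By hypothesis, its parameters lie in the region of Moulin codes. That region satisfies
$$\beta\ge P_{m,k-t}F-Q_{m,k-t}\alpha$$
by Proposition 1, since Moulin codes have linear helpers and $\lambda/(d-t)\le\beta$. Letting $\nu\to\infty$ and averaging gives the third relation in (5). The argument of Section V-B now applies without change. $\square$

## VI. Proof of the Leakage Inequality

We may assume $q\ge k$. Indeed, $\nu$ independent copies of a system form a system with linear helpers over $\mathbb F_{q^\nu}$, with the same dimensions and the same normalized entropies.

### A. Three Lemmas

For a node $i$, a set $L$ of other nodes and an integer $c\ge0$, define
$$G_i(L,c)=\max_V\Big(c\dim V-\sum_{j\in L}\dim\Xi_{ij}V\Big),$$
where $V$ ranges over the subspaces of the space of node $i$.

Let $\bar\beta$ be the average rank of the maps $\Xi_{ij}$. Define
$$\Psi(u,c)=\operatorname*{avg}_{i,\ |L|=u}G_i(L,c)-c\bar\alpha+u\bar\beta .$$
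Taking $V$ to be the whole space shows that $\Psi\ge0$. The whole space is optimal when $c\ge u$, so $\Psi(u,c)=0$ in that case. Also $\Psi(u,0)=u\bar\beta$. Finally, put
$$\rho=k\bar\alpha-F,\qquad \delta=\bar\alpha-r\bar\beta,\qquad \tau=\operatorname{avg}H(E_j\mid N_K)\quad(j\in K).$$
The quantity $\tau$ measures repair traffic that the $k$ nodes cannot reproduce.

**Lemma 2.** For every random vector $X$ in the space of node $i$,
$$cH(X)-\sum_{j\in L}H(\Xi_{ij}X)\le G_i(L,c).$$

**Lemma 3.** For every $c\ge1$,
$$\sum_{u=0}^{k-1}\big[\Psi(u,c-1)-\Psi(u,c)\big]\ \ge\ k\delta-c\rho+\max\{r\Psi(k,c),\ k\tau\}.$$

**Lemma 4.** For $1\le u\le k$ and $c\ge1$,
$$u\Psi(u-1,c)\le(u-c-1)\Psi(u,c)+c\Psi(u,c+1).$$

The proofs are in Appendices A, B and C. Lemma 3 is the only one that uses repair. Lemma 4 is a statement about the linear maps of a single helper.

### B. A Bound in Terms of Ranks

We first show that, for all $m\in[k]$,
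$$\bar\beta-\tau/d\ \ge\ P_{m,k}F-Q_{m,k}\bar\alpha.\tag{8}$$

For $m=k$, take $c=k$ in Lemma 3. The left side vanishes, so $\rho\ge\delta+\tau$. Since $r\le d$, this implies (8).

Now let $m<k$. Put $M_1(u)=u\bar\beta$ and
$$M_t(u)=\sum_{c=1}^{m-1}\binom{c-1}{t-2}\Psi(u,c)\qquad(2\le t\le m+1).$$
Note that $M_{m+1}=0$.

For $2\le t\le m$, multiply Lemma 4 by $\binom{c-1}{t-2}$ and sum over $1\le c\le m-1$. The identities
$$(c-1)\binom{c-2}{t-2}=(c-t+1)\binom{c-1}{t-2}=(t-1)\binom{c-1}{t-1}$$
give
$$uM_t(u-1)\le(u-t)M_t(u)+(t-1)\binom{m-1}{t-1}\Psi(u,m).$$
This also holds for $t=1$, with equality. Subtract $(u-t-1)M_t(u-1)$ from both sides and sum over $u\in[k]$. The sum telescopes to
$$\sum_{u=0}^{k-1}M_t(u)\le\frac{k-t}{t+1}M_t(k)+\frac{t-1}{t+1}\binom{m-1}{t-1}\sum_{u=0}^{k}\Psi(u,m).\tag{9}$$

Next, multiply Lemma 3 by $\binom{c-1}{t-1}$ and sum over $c\in[m]$. For $c<m$, use the first term of the maximum. For $c=m$, use the convex combination that gives the first term the weight
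$$\eta_t=\frac{t-1}{(t+1)r}.$$
The result is
$$\begin{aligned}\sum_{u=0}^{k-1}M_t(u)\ \ge\ &k\delta\binom mt-t\binom{m+1}{t+1}\rho+rM_{t+1}(k)\\&+\binom{m-1}{t-1}\Big[\sum_{u=0}^{k-1}\Psi(u,m)+\frac{t-1}{t+1}\Psi(k,m)+(1-\eta_t)k\tau\Big].\end{aligned}\tag{10}$$

The terms $\Psi(u,m)$ in (10) dominate those in (9). Combining the two inequalities and dividing by $\binom k{t+1}$, we get
$$\frac{M_t(k)}{\binom kt}\ \ge\ r\,\frac{M_{t+1}(k)}{\binom k{t+1}}+\frac{k\delta\binom mt-t\binom{m+1}{t+1}\rho+(1-\eta_t)\binom{m-1}{t-1}k\tau}{\binom k{t+1}} .$$
Iterate this from $t=1$ to $t=m$. With $\omega_t=r^{t-1}\binom{m-1}{t-1}\big/\binom k{t+1}$, we obtain
$$\bar\beta\ \ge\ A\delta-B\rho+k\tau\sum_{t=1}^m(1-\eta_t)\,\omega_t.\tag{11}$$

It remains to bound the coefficient of $\tau$. Split $\binom mt=\binom{m-1}{t-1}+\binom{m-1}t$ in the definition of $A$, and shift the index in the second sum. Since $k\omega_1(k-1)/2=1$, this gives
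$$1+rA=k\sum_{t=1}^m\omega_t\Big(r+\frac{k-t}{t+1}\Big).$$
Since $d=k+r-1\le kr$,
$$d(1-\eta_t)-r-\frac{k-t}{t+1}=\frac{kt-1-(t-1)d/r}{t+1}\ \ge\ 0 .$$
So the last term of (11) is at least $(1+rA)\tau/d$. Substituting $\delta=\bar\alpha-r\bar\beta$ and $\rho=k\bar\alpha-F$ in (11) proves (8).

### C. Proof of Proposition 1

Take $\nu$ independent copies of the system. Slepian–Wolf coding can be done with linear encoders [18]. So, for each $j$, there are linear compressions of the $d$ packets to $j$, of total rank $\nu H(E_j)+o(\nu)$, from which $E_j^\nu$ is decoded with probability tending to one.

Condition on the event that all $d+1$ decoders succeed. This changes every entropy under consideration by $o(\nu)$. With the compressed packets, the conditioned system has exact repair and linear helpers, and its compressed packets to $j$ determine $E_j^\nu$. Apply (8), divide by $\nu$ and let $\nu\to\infty$. We get
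$$\frac{\operatorname{avg}H(E_j)-\tau}{d}\ \ge\ P_{m,k}F-Q_{m,k}\bar\alpha .$$
The numerator on the left is $\lambda$. $\square$

## VII. Conclusion

For codes with linear helpers, the Type-II secrecy capacity is the value of a small linear program over precoded Moulin codes, and it does not depend on $n$. Nonlinear encoding, nonlinear decoding and unrecoverable keys give no gain. For $k=d$, nonlinear helpers give no gain either.

For $k<d$, our proof of Theorem 1 uses linearity of the helpers in an essential way, through Lemma 4. We do not know how to avoid this. Type-I optimality of secure determinant codes among all codes is also left open.

## Appendix A: Proof of Lemma 2

Write $\Xi_j=\Xi_{ij}$ and $f(X)=cH(X)-\sum_{j\in L}H(\Xi_jX)$. Among the distributions that maximize $f$, choose one of largest entropy. Let $X$ and $X'$ be independent with this distribution. For $a\in\mathbb F_q\setminus\{0\}$, put $Z=X+aX'$. Then
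$$2H(X)=H(Z)+H(X\mid Z),\qquad 2H(\Xi_jX)\ge H(\Xi_jZ)+H(\Xi_jX\mid Z).$$
Thus $2f(X)$ is at most $f(Z)$ plus the average of $f$ over the conditional distributions of $X$ given $Z$. It follows that $Z$ also maximizes $f$.

By the choice of $X$, we have $H(Z)\le H(X)=H(Z\mid X')$. Hence $Z$ is independent of $X'$. The distribution of $X$ is therefore invariant under translation by $a(x-x')$, for all $x,x'$ in its support and all $a$. These vectors span a subspace $V$, and $X$ is uniform on a coset of $V$. Thus
$$f(X)=c\dim V-\sum_{j\in L}\dim\Xi_jV\le G_i(L,c).\qquad\square$$

## Appendix B: Proof of Lemma 3

Order the nodes, and let $K=[k]$. Let $O$ be the set of the remaining $r$ nodes. For $i\in K$, put $L_i=\{i+1,\dots,k\}$, and let $V_i$ attain $G_i(L_i,c)$. For $o\in O$, let $V_o$ be any subspace of the space of node $o$.

For each node $v$, let $Y_v$ be the coset of $V_v$ that contains $N_v$. For $i\in K$ and $j\in L_i$, put
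$$W_i=(Y_O,\ Y_1,\dots,Y_i,\ N_{i+1},\dots,N_k),\qquad a_i=H(N_i\mid W_i),\qquad b_{ij}=H(R_{i\to j}\mid W_i).$$

The chain rule gives $H(N_K)\le H(Y_O,Y_K)+\sum_ia_i$. With $D$ denoting the total dimension of the node spaces, this implies
$$\sum_v\dim V_v-\sum_{i\in K}a_i\ \le\ D-H(N_K).\tag{12}$$

Fix $j\in K$, and let $T$ consist of the packets sent to $j$ by the nodes in $O\cup[j-1]$. The pair $(T,W_j)$ determines $N_j$. Hence
$$a_j=H(T\mid W_j)-H(T\mid W_j,N_j).$$
The first term is at most $\sum_{v\in O\cup[j-1]}\dim\Xi_{vj}V_v$.

Expand the second term in the order $j-1,j-2,\dots,1$, followed by $O$. For $i<j$, the variable $W_i$ determines $W_j$, $N_j$ and all $R_{i'\to j}$ with $i<i'<j$. So the second term is at least $\sum_{i<j}b_{ij}+H(E_j\mid N_K,Y_O)$. Therefore
$$a_j+\sum_{i<j}b_{ij}+H(E_j\mid N_K,Y_O)\ \le\sum_{v\in O\cup[j-1]}\dim\Xi_{vj}V_v.\tag{13}$$

Multiply (12) by $c$ and add (13) for all $j\in K$. Lemma 2, applied for each value of $W_i$, gives
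$$(c-1)a_i-\sum_{j\in L_i}b_{ij}\le G_i(L_i,c-1).$$
We obtain
$$\begin{aligned}&\sum_{o\in O}\Big(c\dim V_o-\sum_{j\in K}\dim\Xi_{oj}V_o\Big)+\sum_{j\in K}H(E_j\mid N_K,Y_O)\\&\qquad+\sum_{i\in K}\big[G_i(L_i,c)-G_i(L_i,c-1)\big]\ \le\ c\big(D-H(N_K)\big).\end{aligned}$$

Now average over all orders of the nodes. The right side becomes $c(\rho+r\bar\alpha)$, and the third sum becomes
$$k\bar\alpha-\sum_{u=0}^{k-1}\big[\Psi(u,c-1)-\Psi(u,c)\big].$$
We make two choices of the subspaces $V_o$.

- If $V_o$ attains $G_o(K,c)$, the first two sums average to at least $r(c\bar\alpha-k\bar\beta)+r\Psi(k,c)$.
- If $V_o$ is the whole space, then $Y_O$ is constant, and they average to $r(c\bar\alpha-k\bar\beta)+k\tau$.

These two choices give the two terms of the maximum. $\square$

## Appendix C: Proof of Lemma 4

For $c\ge u$, all terms vanish. Let $1\le c\le u-1$. Fix a node and a set $L$ of $u$ other nodes, and drop the index of the node. We prove
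$$\sum_{j\in L}G(L\setminus\{j\},c)\ \le\ c\,G(L,c+1)+(u-c-1)\,G(L,c).\tag{14}$$
Averaging (14) gives the lemma, because the terms in $\bar\alpha$ and $\bar\beta$ cancel.

**A filtration.** Choose distinct elements $x_j\in\mathbb F_q$ for $j\in L$. For any family $(V_j)_{j\in L}$ of subspaces of a vector space, define
$$\mathcal K_s=\Big\{v\in\bigoplus_jV_j:\ \sum_jx_j^av_j=0\ \text{ for }0\le a<s\Big\},\qquad \mathcal W_s=\Big\{\sum_jx_j^{s-1}v_j:\ v\in\mathcal K_{s-1}\Big\}.$$
Put $n_s=\dim\mathcal W_s$ for $s\in[u]$. Let $V_l^*$ be the projection of $\mathcal K_c$ onto coordinate $l$, and put $d_l=\dim V_l-\dim V_l^*$. We need four facts.

1. *$\sum_sn_s=\sum_j\dim V_j$.* Indeed $\mathcal W_s\cong\mathcal K_{s-1}/\mathcal K_s$, and $\mathcal K_u=0$ because the Vandermonde matrix is invertible.

2. *$\mathcal W_{s+1}\subseteq\mathcal W_s$.* Indeed, if $v\in\mathcal K_s$, then $(x_jv_j)_j\in\mathcal K_{s-1}$.

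3. *$\dim V_l^*\le n_{c+1}$.* The map $v\mapsto((x_j-x_l)v_j)_j$ sends $\mathcal K_{c+1}$ into the kernel of the projection $\mathcal K_c\to V_l^*$. It is injective, since a vector of $\mathcal K_{c+1}$ supported on one coordinate is zero. Hence $\dim V_l^*\le\dim\mathcal K_c-\dim\mathcal K_{c+1}=n_{c+1}$.

4. *$\sum_ld_l\le\sum_{s\le c}(n_s-n_{c+1})$.* The family $(V_j^*)$ has the same spaces $\mathcal K_s$ as $(V_j)$ for $s\ge c$. It therefore has the same $\mathcal W_s$ for $s\ge c+1$. Facts 1 and 2 for this family give $\sum_l\dim V_l^*\ge cn_{c+1}+\sum_{s>c}n_s$. Subtract this from Fact 1.

**Proof of (14).** Let $V_j$ attain $G(L\setminus\{j\},c)$. Fix $l\in L$, and mark with bars the spaces associated with the image family $(\Xi_lV_j)_{j\in L}$. By linearity,
$$\Xi_l\mathcal W_s\subseteq\overline{\mathcal W}_s,\qquad \Xi_lV_l^*\subseteq\overline V_l^{\,*}.$$
Fact 3 for the image family gives
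$$\dim\Xi_lV_l\ \le\ \dim\Xi_lV_l^*+d_l\ \le\ \dim\overline{\mathcal W}_{c+1}+d_l .$$
Fact 1 for the image family then gives
$$\sum_{j\ne l}\dim\Xi_lV_j\ \ge\ \sum_{s\ne c+1}\dim\Xi_l\mathcal W_s-d_l .$$

Sum over $l$ and use Facts 1 and 4:
$$\begin{aligned}\sum_jG(L\setminus\{j\},c)&=c\sum_sn_s-\sum_l\sum_{j\ne l}\dim\Xi_lV_j\\&\le\sum_{s=1}^{c}\Big[(c+1)n_s-\sum_l\dim\Xi_l\mathcal W_s\Big]+\sum_{s=c+2}^{u}\Big[cn_s-\sum_l\dim\Xi_l\mathcal W_s\Big].\end{aligned}$$
Each bracket in the first sum is at most $G(L,c+1)$, and each bracket in the second is at most $G(L,c)$. This proves (14). $\square$
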